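\documentclass[10pt,a4paper]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\title{\bf A short proof of the Dekimpe--Der\'e criterion\\ for Anosov diffeomorphisms on infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Infra-nilmanifolds are compact manifolds obtained as quotients of simply connected nilpotent Lie groups, and they are the classical source of Anosov diffeomorphisms. For a free nilpotent Lie group, Dekimpe and Der\'e determined which of these quotients carry an Anosov diffeomorphism, in terms of a rational representation of the holonomy group. We give a short proof of their theorem. Both directions follow from considering one self-adjoint matrix that commutes with the representation. No character theory, Schur indices or splitting fields are needed, and there is no distinction between real, complex and quaternionic representations.
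\end{abstract}

\section{Anosov diffeomorphisms and the holonomy representation}

A diffeomorphism $f$ of a closed manifold is Anosov if the tangent bundle is the sum of two continuous $df$-invariant subbundles, one uniformly contracted and the other uniformly expanded. The standard examples live on infra-nilmanifolds, and it is a long-studied problem to decide which infra-nilmanifolds have one. See \cite{guide} for a survey.

\smallskip

We first fix the terminology. Let $G$ be a connected, simply connected nilpotent Lie group and $K\subseteq\Aut(G)$ a compact subgroup. If $\Gamma\subseteq G\rtimes K$ is discrete, torsion-free and acts cocompactly on $G$, then $M=\Gamma\backslash G$ is an infra-nilmanifold modeled on $G$. The translations $N=\Gamma\cap G$ form a lattice in $G$, and the finite group $H=\Gamma/N$ is the holonomy group of $M$. Conjugation in $\Gamma$ extends to an action on the rational Mal'cev completion $N_\Q$. As $N$ acts trivially on the abelianization of $N_\Q$, we obtain a representation on a finite-dimensional rational vector space,
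\[ \bar\varphi: H\to \GL\big(N_\Q/[N_\Q,N_\Q]\big), \]
called the abelianized rational holonomy representation.

\smallskip

Porteous \cite{porteous} solved the existence problem for flat manifolds, that is, for abelian $G$; see also Dress \cite{dress}. Dekimpe and Verheyen \cite{dv-ggd,dv-adv} took up the case where $G$ is free $c$-step nilpotent and settled it for abelian $H$. Dekimpe and Der\'e then obtained the complete answer, which Der\'e and Mainkar \cite{dm} later extended to Lie groups associated to graphs.

\begin{Thm}[{\cite[Theorem 1.1]{dd}}]\label{main}
For an infra-nilmanifold $M$ modeled on a free $c$-step nilpotent Lie group, with abelianized rational holonomy representation $\bar\varphi$, the following two statements are equivalent:
\begin{center}
$M$ has an Anosov diffeomorphism.\\
$\Updownarrow$\\
If a $\Q$-irreducible component of $\bar\varphi$ has multiplicity $m$,\\
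then over $\R$ it has more than $\frac{c}{m}$ irreducible components.
\end{center}
\end{Thm}

Components are always counted with multiplicity. Our starting point is the same as in \cite{dd}, namely an earlier translation of the problem into linear algebra. A rational linear map is \emph{integer-like} if its characteristic polynomial lies in $\Z[X]$ and has constant term $\pm1$. It is \emph{$c$-hyperbolic} if $|\lambda_1\cdots\lambda_j|\neq 1$ whenever $1\le j\le c$ and $\lambda_1,\dots,\lambda_j$ are eigenvalues, repetitions allowed.

\begin{Thm}[{Dekimpe--Verheyen, \cite[Theorem B]{dv-ggd}, \cite[Theorem 2.1]{dv-adv}}]\label{reduction}
An infra-nilmanifold modeled on a free $c$-step nilpotent Lie group has an Anosov diffeomorphism if and only if some integer-like, $c$-hyperbolic element of $\GL(N_\Q/[N_\Q,N_\Q])$ commutes with every element of $\bar\varphi(H)$.
\end{Thm}

Theorem~\ref{main} is therefore the case $V=N_\Q/[N_\Q,N_\Q]$ of the next statement. For a rational vector space $W$ we write $W_\R=\R\otimes_\Q W$.

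\begin{Thm}\label{alg}
Let $V=W_1^{m_1}\oplus\dots\oplus W_s^{m_s}$ be a rational representation of a finite group $H$, where the $W_i$ are $\Q$-irreducible and pairwise non-isomorphic and all $m_i\geq 1$. Let $k_i$ be the number of irreducible components of $(W_i)_\R$. There is an integer-like, $c$-hyperbolic $C\in\GL(V)$ commuting with $H$ if and only if $k_im_i>c$ for every $i$.
\end{Thm}

The only previous proof we know is that of \cite{dd}, which treats $s=1$ and refers to \cite{dv-adv} for the passage to general $s$. It decomposes the representation over $\C$ and separates cases by the Frobenius--Schur indicator. It then constructs a real minimal splitting field using the Brauer--Speiser theorem, builds Galois extensions of prescribed degree, and descends a block companion matrix to $\Q$.

We work instead inside the ring $\End_H(W)$ of endomorphisms commuting with $H$. For $\Q$-irreducible $W$, a suitable self-adjoint element of this ring generates a totally real field whose degree is exactly the number of components of $W_\R$ (Lemma~\ref{key}). The map $C$ will be multiplication by a unit in a radical extension of this field. Besides Theorem~\ref{reduction}, we use only linear algebra, the basic results of Maschke and Schur, Eisenstein's criterion and Dirichlet's unit theorem.

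Several ideas are borrowed. The determinant count in Proposition~\ref{necessary} is that of \cite[Proposition 2.3]{dd}. Choosing a unit whose logarithmic vector avoids finitely many hyperplanes comes from \cite{dv-ds} and \cite[Proposition 3.6]{dd}. Splitting a representation by the eigenspaces of a commuting self-adjoint matrix is a classical device, see for instance \cite{dixon}, and totally real fields of symmetric elements are familiar from Albert's theory of positive involutions \cite[\S 21]{mumford}. Our contribution is to observe that these last two ideas replace the character theory and the splitting fields of \cite{dd}.

\smallskip

Section~\ref{sec:nec} contains Lemma~\ref{key} and the necessity of the condition in Theorem~\ref{alg}. Section~\ref{sec:suf} proves its sufficiency. Section~\ref{sec:other} records two further consequences, which are not part of the proof.

\section{A bound on the number of real components}\label{sec:nec}

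From now on $H$ is a finite group.

\begin{Lem}\label{key}
Let $W$ be a $\Q$-irreducible representation of $H$ such that $W_\R$ has $k$ irreducible components. Then there is an $A\in\End_H(W)$ for which $\Q[A]$ is a totally real field of degree $k$. Moreover, all irreducible components of $W_\R$ have the same dimension.
\end{Lem}

\begin{proof}
By averaging, choose an $H$-invariant, positive definite, rational inner product on $W$. Write $W_\R=U_1\oplus\dots\oplus U_k$ as an orthogonal sum of irreducible subrepresentations. Let $S$ be the space of self-adjoint endomorphisms of $W_\R$ commuting with $H$. It contains the map that multiplies $U_j$ by $j$ for each $j$, and this map has $k$ distinct eigenvalues. Since $S$ is defined by rational linear equations, its rational points are dense. By continuity of eigenvalues, some rational $A\in S$ has at least $k$ distinct eigenvalues.

By the spectral theorem, these eigenvalues are real and $W_\R$ is the direct sum of the eigenspaces of $A$. The eigenspaces are $H$-invariant, and $W_\R$ has only $k$ irreducible components. So there are exactly $k$ eigenspaces, and each is irreducible. In particular, the minimal polynomial $p\in\Q[X]$ of $A$ has degree $k$ and only real roots.

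By Schur's lemma $\End_H(W)$ has no zero divisors, so $p$ is irreducible over $\Q$. Hence $\Q[A]\cong\Q[X]/(p)$ is a totally real field of degree $k$. The characteristic polynomial of $A$ is rational and has the same roots as $p$, so it is a power of $p$. Thus the $k$ eigenspaces have the same dimension.
\end{proof}

The last assertion of the lemma gives the first direction of Theorem~\ref{alg}.

\begin{Prop}\label{necessary}
In the notation of Theorem~\ref{alg}, if an integer-like, $c$-hyperbolic $C\in \GL(V)$ commutes with $H$, then $k_im_i>c$ for every $i$.
\end{Prop}

\begin{proof}
The map $C$ preserves the isotypic component $Y=W_i^{m_i}$. The characteristic polynomial of $C|_Y$ is a monic rational factor of that of $C$, so $|\det C|_Y|=1$ by Gauss's lemma. By Lemma~\ref{key}, the $k_im_i$ irreducible components of $Y_\R$ have a common dimension $d$.

Group the generalized eigenspaces of $C|_Y$ by the absolute value $r$ of the eigenvalue. This gives an $H$-invariant decomposition $Y_\R=\bigoplus_r Y(r)$. If $Y(r)$ has $a_r$ irreducible components, then
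\[ \sum_r a_r=k_im_i \qquad\text{and}\qquad 1=\big|\det C|_Y\big|=\Big(\prod_r r^{a_r}\Big)^{d}. \]
So a product of $k_im_i$ eigenvalues of $C$ has absolute value $1$, which forces $k_im_i>c$.
\end{proof}

\section{Construction of a commuting $c$-hyperbolic map}\label{sec:suf}

We make each isotypic component a vector space over a real number field, and then choose a unit in each of these fields.

\subsection{A real number field acting on an isotypic component}

\begin{Prop}\label{field}
Let $W$ and $k$ be as in Lemma~\ref{key} and let $m\ge1$. Then $W^m$ is a vector space over some number field $E\subseteq\R$ of degree $km$, in such a way that $H$ acts $E$-linearly.
\end{Prop}

\begin{proof}
Identify the field $F=\Q[A]$ of Lemma~\ref{key} with a subfield of $\R$. Then $W$ is an $F$-vector space on which $H$ acts $F$-linearly. Take a nonzero prime ideal $\mathfrak p$ of the ring of integers of $F$ and an element $\pi\in\mathfrak p\setminus\mathfrak p^2$. After a change of sign, $\pi>0$. By Eisenstein's criterion at $\mathfrak p$, the polynomial $X^m-\pi$ is irreducible over $F$, so $E=F(\sqrt[m]{\pi})\subseteq\R$ has degree $km$ over $\Q$. The group $H$ acts $E$-linearly on $E\otimes_F W$, and an $F$-basis of $E$ identifies this representation with $W^m$.
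\end{proof}

\subsection{Choice of the units}

We use Dirichlet's unit theorem in the following form (see \cite[Chapter I, \S7]{neukirch}). Let $\sigma_1,\dots,\sigma_n$ be all the embeddings of a number field $E$ into $\C$. As $\mu$ runs over the units of the ring of integers of $E$, the vectors $(\log|\sigma_1(\mu)|,\dots,\log|\sigma_n(\mu)|)$ form a lattice of full rank in
\[ L_E=\{y\in\R^n \mid y_1+\dots+y_n=0, \text{ and } y_a=y_b \text{ whenever } \sigma_b=\overline{\sigma_a}\}. \]

\begin{Prop}\label{units}
Let $E_1,\dots,E_s\subseteq\R$ be number fields, each of degree greater than $c$. There are algebraic units $\mu_i\in E_i$ such that $|\lambda_1\cdots\lambda_j|\ne1$ whenever $1\le j\le c$ and $\lambda_1,\dots,\lambda_j$ are taken, with repetitions allowed, from the conjugates of $\mu_1,\dots,\mu_s$.
\end{Prop}

\begin{proof}
The logarithmic vectors of the tuples $(\mu_1,\dots,\mu_s)$ of units form a lattice $\Lambda$ of full rank in $L=L_{E_1}\times\dots\times L_{E_s}$. Consider the finitely many linear forms on $L$ that are sums of at least one and at most $c$ coordinates, repetitions allowed. We need a point of $\Lambda$ at which none of them vanishes.

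Fix such a form. Choose $i$ such that some of its summands, say $t\geq1$ of them, are coordinates of $L_{E_i}$, and put $n=[E_i:\Q]$. Listing the inclusion $E_i\subseteq\R$ as the first embedding, we have
\[ v=(n-1,-1,\dots,-1)\in L_{E_i}\subseteq L. \]
The value of the form at $v$ is an integer congruent to $-t$ modulo $n$. It is nonzero because $1\le t\le c<n$.

Thus each of the forms is nonzero on $L$, and their product is a nonzero polynomial on $L$. A nonzero polynomial cannot vanish on a whole lattice of full rank, so the required point of $\Lambda$ exists.
\end{proof}

\subsection{Proof of the remaining direction}

\begin{proof}[Proof of Theorem~\ref{alg}]
Necessity is Proposition~\ref{necessary}. Conversely, suppose that $k_im_i>c$ for every $i$. Proposition~\ref{field} makes $W_i^{m_i}$ a vector space over a field $E_i\subseteq\R$ of degree $k_im_i$. Choose units $\mu_i\in E_i$ by Proposition~\ref{units}, and let $C$ act on $W_i^{m_i}$ as multiplication by $\mu_i$. Then $C$ commutes with $H$. Its characteristic polynomial on $W_i^{m_i}$, as a rational linear map, is a power of the minimal polynomial of $\mu_i$. Hence $C$ is integer-like and its eigenvalues are the conjugates of $\mu_1,\dots,\mu_s$. By the choice of the units, $C$ is $c$-hyperbolic.
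\end{proof}

Together with Theorem~\ref{reduction}, this proves Theorem~\ref{main}.

\section{Other consequences}\label{sec:other}

Theorem~\ref{alg} makes no reference to the Lie group. It therefore also supplies the algebraic step in \cite[Section 4]{dd}, where the criterion is extended to groups that are free $c$-step nilpotent and $d$-step solvable.

\smallskip

Although we did not need splitting fields, Lemma~\ref{key} recovers the real minimal splitting fields of \cite[Theorem 3.4]{dd}, and shows that they can be taken totally real.

\begin{Cor}
Let $\chi$ be an irreducible complex character of $H$ that is afforded by a real representation. Among the number fields of least degree over which $\chi$ is afforded, there is a totally real one.
\end{Cor}

\begin{proof}
Let $W$ be the $\Q$-irreducible representation whose complexification contains $\chi$, and take $A$ and $k$ as in the proof of Lemma~\ref{key}. The real representation affording $\chi$ occurs in $W_\R$, so it is isomorphic to an eigenspace $\ker(A-\lambda)$. This eigenspace is defined over the totally real field $\Q(\lambda)$, which has degree $k=\dim W/\chi(1)$. On the other hand, a representation affording $\chi$ over a number field $F$ is also a rational representation of dimension $[F:\Q]\,\chi(1)$ containing $W$. Hence $[F:\Q]\ge k$.
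\end{proof}

\begin{thebibliography}{10}

\bibitem{guide}
Dekimpe, K.
\newblock {\em A users' guide to infra-nilmanifolds and almost-Bieberbach groups}.
\newblock arXiv:1603.07654.

\bibitem{dd}
Dekimpe, K. and Der\'e, J.
\newblock {\em Existence of Anosov diffeomorphisms on infra-nilmanifolds modeled on free nilpotent Lie groups}.
\newblock Topol. Methods Nonlinear Anal., 2015, 46, 165--189. Numbering follows arXiv:1304.6529.

\bibitem{dv-ggd}
Dekimpe, K. and Verheyen, K.
\newblock {\em Anosov diffeomorphisms on infra-nilmanifolds modeled on a free 2-step nilpotent Lie group}.
\newblock Groups Geom. Dyn., 2009, 3, 555--578.

\bibitem{dv-ds}
Dekimpe, K. and Verheyen, K.
\newblock {\em Anosov diffeomorphisms on nilmanifolds modeled on a free nilpotent Lie group}.
\newblock Dyn. Syst., 2009, 24, 117--121.

\bibitem{dv-adv}
Dekimpe, K. and Verheyen, K.
\newblock {\em Constructing infra-nilmanifolds admitting an Anosov diffeomorphism}.
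\newblock Adv. Math., 2011, 228, 3300--3319.

\bibitem{dm}
Der\'e, J. and Mainkar, M.
\newblock {\em Anosov diffeomorphisms on infra-nilmanifolds associated to graphs}.
\newblock arXiv:2008.09717.

\bibitem{dixon}
Dixon, J.~D.
\newblock {\em Computing irreducible representations of groups}.
\newblock Math. Comp., 1970, 24, 707--712.

\bibitem{dress}
Dress, A.
\newblock {\em Remarks on a theorem of Hugh L. Porteous concerning Anosov diffeomorphisms of flat manifolds}.
\newblock J. Algebra, 1974, 30, 51--55.

\bibitem{mumford}
Mumford, D.
\newblock {\em Abelian varieties}.
\newblock Oxford University Press, 1970.

\bibitem{neukirch}
Neukirch, J.
\newblock {\em Algebraic number theory}.
\newblock Springer-Verlag, 1999.

\bibitem{porteous}
Porteous, H.~L.
\newblock {\em Anosov diffeomorphisms of flat manifolds}.
\newblock Topology, 1972, 11, 307--315.

\end{thebibliography}

\end{document}
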